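\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
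\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nrd}{Nrd}

\title{Specialization of essential dimension in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a flat affine group scheme of finite type over a discrete valuation ring. We show that the essential dimension of a $G$-torsor does not increase under specialization, provided the automorphism group of the special torsor has no non-trivial unipotent subgroup. Nothing is assumed about the residue characteristic. We deduce that the essential dimension of a split simple group over an algebraically closed field of odd characteristic is at most its essential dimension in characteristic $0$. In characteristic $2$ this remains true for $\PGL_n$ and the exceptional groups, but it is false for $\Spin_{11}$, $\Spin_{12}$ and $\Spin_{13}$.
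\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine group scheme of finite type over a field $k$, and let $\tau$ be a $G$-torsor over a field $K\supset k$. The essential dimension $\ed_k(\tau)$ is the least transcendence degree over $k$ of a subfield of $K$ to which $\tau$ descends. The largest of these numbers, as $K$ and $\tau$ vary, is denoted by $\ed_k(G)$; see \cite{Mer} for a survey.

Now let $A\subset R$ be discrete valuation rings with fraction fields $k\subset K$ and residue fields $k_0\subset K_0$ of characteristic $p\geqslant0$. Let $G$ be a group scheme over $A$ and $\alpha\in H^1(R,G)$. This paper is about the inequality
\begin{equation}\label{e.spec}
\ed_{k_0}(\alpha_{K_0})\leqslant\ed_k(\alpha_K).
\end{equation}
Reichstein and Scavia \cite[Theorem 1.2]{RS} treat three classes of smooth group schemes: (i) constant ones, when $p=0$; (ii) reductive ones whose torsors all reduce to a finite subgroup of order prime to $p$; (iii) finite groups which are weakly tame in the sense of Brosnan, Reichstein and Vistoli \cite{BRV}, that is, have no non-trivial normal $p$-subgroup. They ask for a single condition that would replace (ii) and (iii). Their hypotheses exclude, for example, $\PGL_n$ when $p\mid n$, and $E_8$ when $p=2,3,5$. The related results on stacks in \cite{BV} and \cite{BIS} also rest on tameness assumptions.

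We impose a condition on the torsor rather than on the group. Call a torsor $\tau$ over a field $L$ \emph{weakly tame} if the group scheme $\Aut(\tau)$ has no non-trivial unipotent subgroup scheme defined over $L$. A connected torsor under a finite group is weakly tame exactly when the group is. If $H\subset\Aut(\tau)$ is a subgroup scheme, an \emph{$H$-twist} of $\tau$ is a torsor of the form $\eta\times^H\tau$, where $\eta$ is an $H$-torsor over $L$.

\begin{thm}\label{thm.main}
Let $A\subset R$ be discrete valuation rings with a common uniformizer, $G$ be a flat affine group scheme of finite type over $A$, and $\alpha\in H^1(R,G)$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha_{K_0}$ is weakly tame, then $\ed_{k_0}(\alpha_{K_0})\leqslant\ed_k(\alpha_K)$.
\item In general, there exist a unipotent subgroup scheme $H\subset\Aut(\alpha_{K_0})$ and an $H$-twist $\alpha'$ of $\alpha_{K_0}$ such that
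\[\ed_{k_0}(\alpha')\leqslant\ed_k(\alpha_K)+\dim H.\]
\end{enumerate}
\end{thm}

Here $p$ is arbitrary, and $G$ need not be smooth, reductive or constant. For a finite group, the obstruction to \eqref{e.spec} is the wild inertia subgroup \cite{BRV}. In general, a substitute for this subgroup is provided by the Iwasawa decomposition of $\GL_n(K)$.

Part (a) contains case (iii) above for connected torsors. Connectedness, and some restriction on the ramification of $R$ over $A$, are absent from the statement in \cite{RS}, but both are needed; see Examples~\ref{ex.finite} and~\ref{ex.ramified}. Part (a) does not contain cases (i) and (ii), which allow unipotent automorphisms at the price of restricting $p$.

Our applications concern the inequality
\begin{equation}\label{e.mixed}
\ed_{k_0}(G)\leqslant\ed_k(G),
\end{equation}
where now $G$ is defined over $\Z$, $k$ is any field of characteristic $0$, and $k_0$ is any field containing $\Fbar_p$. It is known for weakly tame finite groups \cite{BRV}, and for split reductive groups when $p$ is odd and prime to the order of the Weyl group \cite[Theorem 1.5]{RS}. Let us say that $G$ is \emph{weakly tame at $p$} if it has a weakly tame torsor over some field containing $\Fbar_p$. For finite groups this is the usual notion.

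\begin{thm}\label{thm.groups}
Inequality \eqref{e.mixed} holds for every smooth affine group scheme over $\Z$ which is weakly tame at $p$.
\end{thm}

Many simple groups turn out to be weakly tame even at their torsion primes. This allows us to determine the primes at which \eqref{e.mixed} holds for all simple groups.

\begin{thm}\label{thm.simple}
Let $G$ be a split simple group over $\Z$, of any isogeny type.
\begin{enumerate}[label=(\alph*)]
\item If $p$ is odd, then \eqref{e.mixed} holds.
\item If $p=2$, then \eqref{e.mixed} holds when $G=\PGL_n$ or $G$ is of exceptional type.
\item If $p=2$, then \eqref{e.mixed} fails for $G=\Spin_n$ with $n=11,12,13$. For these $n$,
\[\ed_{\Fbar_2}(\Spin_n)>\lfloor n/2\rfloor=\ed_{\C}(\Spin_n).\]
\end{enumerate}
\end{thm}

For many of these groups neither side of \eqref{e.mixed} is known. Baek \cite{Baek} recently showed that the essential $p$-dimension of $\PGL_n$ does not depend on the characteristic. He also computed $\ed(\PGL_n)$ in bad characteristic for $n=4,6,12$, which gives \eqref{e.mixed} for these $n$. Part (c) should be compared with Totaro's theorem \cite{Tot} that, for $n\leqslant10$ and $n\geqslant15$, the essential dimension of $\Spin_n$ is the same in characteristics $2$ and $0$. We do not settle the remaining classical groups in characteristic $2$, nor the following question.

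\begin{question}
Does \eqref{e.mixed} hold for every split connected reductive group when $p$ is odd?
\end{question}

\section{Preliminaries}

\subsection{Conventions}
Torsors are taken in the fppf topology. Subgroups are closed subgroup schemes, and stabilizers and fixed points are scheme-theoretic. Let $U_n\subset\GL_n$ be the group of upper triangular matrices with diagonal entries $1$. A group scheme over a field is unipotent if it is isomorphic to a subgroup of some $U_n$.

Valuations may have any rank. The residue field of a valued field $F$ is written $F_0$. For an extension $F\subset F'$ of valued fields,
\begin{equation}\label{e.abh}
\trdeg_{F_0}F'_0\leqslant\trdeg_FF',
\end{equation}
because lifts of algebraically independent elements are algebraically independent.

\subsection{Torsors as orbits}\label{s.orbits}
Let $G$ be a flat affine group scheme of finite type over a Dedekind domain $\Lambda$. There is a closed embedding $G\subset\GL_n$ \cite[Expos\'e VI$_{\rm B}$, 13.2]{SGA3}, and the quotient $X=\GL_n/G$ is a scheme \cite[Th\'eor\`eme 4.C]{Ana}. It is separated, smooth and of finite type over $\Lambda$. For a point $x$ of $X$, let $\tau_x$ be the fiber of $\GL_n\to X$ over $x$. If $B$ is a local $\Lambda$-algebra, then $H^1(B,\GL_n)=1$, so $x\mapsto\tau_x$ induces a bijection
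\[\GL_n(B)\backslash X(B)\longrightarrow H^1(B,G).\]
Left multiplication identifies the stabilizer of $x$ in $\GL_n$ with $\Aut(\tau_x)$.

\subsection{Versal torsors}
Let $G$ be a smooth affine group over an algebraically closed field $k_0$. A $G$-torsor $\tau$ is \emph{versal} if it is the generic fiber of a $G$-torsor over an integral $k_0$-variety $X$ with the following property: for every dense open $X'\subset X$ and every field $L\supset k_0$, each $G$-torsor over $L$ is the fiber over some point of $X'(L)$. Versal torsors exist, and they satisfy $\ed_{k_0}(\tau)=\ed_{k_0}(G)$; see \cite[Section 3]{Mer}.

\begin{lemma}\label{lem.versal}
If $G$ has a weakly tame torsor over some field containing $k_0$, then every versal $G$-torsor is weakly tame. Consequently, a product of groups which are weakly tame at $p$ is weakly tame at $p$.
\end{lemma}

\begin{proof}
Let $\tau$ be versal, and suppose that $1\neq H\subset\Aut(\tau)$ is unipotent. The embeddings of $H$ in $\Aut(\tau)$ and in $U_n$ spread out over a dense open $X'\subset X$, and after shrinking $X'$ all fibers of the resulting group scheme are non-trivial. By versality, no $G$-torsor is weakly tame.

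For the second assertion, the two components of a versal $G_1\times G_2$-torsor $(\tau_1,\tau_2)$ are versal. Hence a unipotent subgroup of $\Aut(\tau_1)\times\Aut(\tau_2)$ has trivial image in both factors.
\end{proof}

\section{Proofs of Theorems \ref{thm.main} and \ref{thm.groups}}

In the next two propositions $(K,v)$ is a valued field with valuation ring $R$, $F\subset K$ is a subfield, $O=R\cap F$, and $U=U_n$.

\begin{prop}\label{prop.orbit}
Let $X$ be a separated $O$-scheme of finite type with an action of $U$. Let $x\in X(R)$, and assume that $U(K)\cdot x$ contains a point of $X(F)$. Let $\bar x\in X(K_0)$ be the reduction of $x$, $\Omega\subset X_{K_0}$ be its $U$-orbit, and $H\subset U_{K_0}$ be its stabilizer. Then there is a field $F_0\subset E\subset K_0$ such that $\trdeg_{F_0}E\leqslant\dim H$ and $\Omega(K_0)$ contains a point of $X(E)$.
\end{prop}

\begin{proof}
Let $\xi$ be the element of $U$ whose entries above the diagonal are independent variables. Give $K(\xi)$ the Gauss valuation, with valuation ring $R'$ and residue field $L=K_0(\bar\xi)$. Put $z=\xi x\in X(R')$. Its reduction is $\bar z=\bar\xi\bar x\in X(L)$. Let $F(z)\subset K(\xi)$ and $F_0(\bar z)\subset L$ be the fields generated by the coordinates of $z$ and $\bar z$, in an affine open subscheme of $X$ through which $z$ factors. Then $F_0(\bar z)$ is contained in the residue field of $F(z)$. By assumption $x=uy$ with $u\in U(K)$ and $y\in X(F)$. Hence $z=(\xi u)y$, and $F(z)$ is contained in the field generated over $F$ by the entries of $\xi u$. By \eqref{e.abh},
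\begin{equation}\label{e.upper}
\trdeg_{F_0}F_0(\bar z)\leqslant\dim U.
\end{equation}

The orbit $\Omega\simeq U/H$ is a smooth locally closed subscheme of $X_{K_0}$. Let $C$ be its closure, and let $E\supset F_0$ be the smallest field of definition of the closed subscheme $C\subset X_{K_0}$ \cite[4.8.11]{EGA}. Then $E$ is also the smallest field of definition of $C_L\subset X_L$. But $C_L$ is the scheme-theoretic image of the orbit map of $\bar z$, so it is defined over $F_0(\bar z)$. Thus $E\subset F_0(\bar z)$. Since $\bar z$ lies over the generic point of $\Omega$,
\[\trdeg_EF_0(\bar z)\geqslant\trdeg_{K_0}K_0(\bar z)=\dim U-\dim H.\]
Comparing with \eqref{e.upper}, we obtain $\trdeg_{F_0}E\leqslant\dim H$.

Write $C=C'_{K_0}$, where $C'\subset X_E$ is closed and $U$-stable. The complement of $\Omega$ in $C$ is $U$-stable and of smaller dimension. So $\Omega$ is the open subscheme of $C$ where the stabilizers have dimension at most $\dim H$. The same condition defines an open subscheme $\Omega'\subset C'$ with $\Omega'_{K_0}=\Omega$. It is a homogeneous space of the split unipotent group $U_E$, and therefore has an $E$-point by Rosenlicht's theorem \cite[Theorem 15.11]{Bor}.
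\end{proof}

\begin{prop}\label{prop.descent}
Assume that $v(F^\times)=v(K^\times)$. Let $G$ be a flat affine group scheme of finite type over a Dedekind domain $\Lambda\subset O$. Let $\alpha\in H^1(R,G)$, and assume that $\alpha_K$ descends to $F$. Then there exist a unipotent subgroup $H\subset\Aut(\alpha_{K_0})$ and a field $F_0\subset E\subset K_0$ such that $\trdeg_{F_0}E\leqslant\dim H$ and some $H$-twist of $\alpha_{K_0}$ descends to $E$.

In particular, if $\alpha_{K_0}$ is weakly tame, it descends to the algebraic closure of $F_0$ in $K_0$.
\end{prop}

\begin{proof}
Let $X=\GL_n/G$. By Section~\ref{s.orbits}, $\alpha=\tau_x$ for some $x\in X(R)$, and $gx\in X(F)$ for some $g\in\GL_n(K)$. Let $D\subset\GL_n$ be the diagonal torus. Column operations over the valuation ring $R$ give the Iwasawa decomposition $\GL_n(K)=D(K)U(K)\GL_n(R)$. Our assumption on the value groups says that $D(K)=D(F)D(R)$. Since $D$ normalizes $U$, we may write
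\[g=duh,\qquad d\in D(F),\quad u\in U(K),\quad h\in\GL_n(R).\]
Replacing $x$ by $hx$, we may thus assume that $ux\in X(F)$.

Let $H$ and $E$ be as in Proposition~\ref{prop.orbit}, and let $x'\in X(E)$ lie in the $U$-orbit of $\bar x$. Then $H$ is a unipotent subgroup of $\Aut(\tau_{\bar x})=\Aut(\alpha_{K_0})$. The transporter $\eta\subset U_{K_0}$ from $\bar x$ to $x'$ is an $H$-torsor, and multiplication in $\GL_n$ gives an isomorphism $\eta\times^H\tau_{\bar x}\simeq(\tau_{x'})_{K_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Choose a field $k\subset F\subset K$ of transcendence degree $\ed_k(\alpha_K)$ to which $\alpha_K$ descends. It contains a uniformizer of $R$, so Proposition~\ref{prop.descent} applies. By \eqref{e.abh}, the resulting field $E$ satisfies $\trdeg_{k_0}E\leqslant\trdeg_kF+\dim H$. This proves (b). In the situation of (a) we have $H=1$, and hence $\alpha'=\alpha_{K_0}$.
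\end{proof}

The essential dimension of a group does not increase under extension of the base field, and it is unchanged if the smaller field is algebraically closed \cite[Lemma 2.4]{RS}. So it suffices to prove \eqref{e.mixed} for
\[k=\Qbar,\qquad k_0=\Fbar_p.\]
We keep this notation until Section~\ref{s.counter}, and fix a $p$-adic valuation on $k$. Every finitely generated extension $K_0/k_0$ is the residue field of a henselian valued extension $K_1/k$ with the same value group as $k$: lift a separating transcendence basis using the Gauss valuation, henselize, and pass to an unramified extension. Since $\GL_n/G$ is smooth, every $G$-torsor over $K_0$ lifts to the valuation ring of $K_1$.

\begin{proof}[Proof of Theorem~\ref{thm.groups}]
Let $\tau$ be a versal $G_{k_0}$-torsor, over a field $K_0$. It is weakly tame by Lemma~\ref{lem.versal}. Lift it to a torsor $\alpha$ over the valuation ring of $K_1$. Then $\alpha_{K_1}$ descends to a field $F\supset k$ with $\trdeg_kF\leqslant\ed_k(G)$. Proposition~\ref{prop.descent} and \eqref{e.abh} give
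\[\ed_{k_0}(G)=\ed_{k_0}(\tau)\leqslant\trdeg_{k_0}F_0\leqslant\ed_k(G).\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm.simple} (a) and (b) in type A}

Let $D$ be a central simple algebra over a field $L$ of characteristic $p$. An element $x\in D$ is \emph{$p$-central} if $x\notin L$ and $x^p\in L$.

\begin{lemma}\label{lem.pcentral}
If $D$ has no $p$-central element, then $\PGL_1(D)$ has no non-trivial unipotent subgroup.
\end{lemma}

\begin{proof}
Suppose that $H$ is such a subgroup. The $p$-operation on $\Lie(\PGL_1(D))=D/L$ is induced by $x\mapsto x^p$ and is nilpotent on $\Lie(H)$. If $\Lie(H)\neq0$, this produces a $p$-central element.

Otherwise $H$ is \'etale. Replacing it by the $p$-torsion of its center, we may assume that it is commutative and killed by $p$. Over a separable closure $L_s$, lift each $h\in H(L_s)$ to $x_h\in D_{L_s}^\times$. Each $x_h^p$ is a scalar. The commutators of the $x_h$ are $p$th roots of unity in $L_s$, hence trivial. Therefore every linear combination of the $x_h$ has scalar $p$th power. The span of the $x_h$ is Galois-stable and is larger than $L_s$, so it contains a $p$-central element of $D$.
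\end{proof}

The algebras in the next lemma are the generic abelian crossed products of Amitsur and Saltman \cite{AS}; for exponent $p$, see McKinnie \cite{McK}. We include a proof of the form we need.

\begin{lemma}\label{lem.algebra}
Let $a\geqslant2$. Over some extension of $k_0$ there is a division algebra of degree $p^a$ with no $p$-central element. If $p$ is odd, it can be chosen of exponent $p$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z^a/p\Z^a$, let $I\subset\Z[\Gamma]$ be the augmentation ideal, and put $N=I\otimes I$. Then $\Gamma$ acts faithfully on $N$, and $H^2(\Gamma,N)=\Z/p^a$. Let $M$ be the fraction field of the group algebra $k_0[N]$. By unique factorization, $M^\times/(k_0^\times\times N)$ is a permutation module. Its $H^1$ vanishes, so $H^2(\Gamma,N)$ injects into $H^2(\Gamma,M^\times)$. We obtain a crossed product
\[B=\bigoplus_{\sigma\in\Gamma}Mz_\sigma\]
over $L=M^\Gamma$, of degree and exponent $p^a$. In particular, $B$ is a division algebra and is indecomposable as a tensor product. Karpenko \cite[Example 4.12 and Corollary 5.4]{Kar} proved that, for $p$ odd, such an algebra becomes an indecomposable division algebra of exponent $p$ over the function field of the Severi--Brauer variety of $B^{\otimes p}$. If $p$ is odd, we extend scalars to this field and keep the notation $B$, $M$, $L$.

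Consider the graded domain
\[\mathcal D=\bigoplus_{\nu\in\Z^a}Mz_{\bar\nu}s^\nu\subset B[s_1^{\pm1},\dots,s_a^{\pm1}],\]
where $\bar\nu\in\Gamma$ is the class of $\nu$. Its center is $L[s_1^{\pm p},\dots,s_a^{\pm p}]$. Inverting the non-zero central elements, we get a division algebra $D$ of degree $p^a$. It is a $\Gamma$-crossed product whose Brauer class differs from that of $B$ by a sum of classes of cyclic algebras of degree $p$. So it has exponent $p$ if $p$ is odd.

Suppose that $x\in D$ is $p$-central. After multiplying by a central element and then subtracting one, we may assume that $x\in\mathcal D$ and that no non-zero homogeneous term of $x$ is central. Let $bs^\nu$ be its leading term for the lexicographic order. Then $b\in Mz_{\bar\nu}$, $b\notin L$ and $b^p\in L$. Since $M/L$ is separable, $\bar\nu\neq0$. Choose $\theta\in M$ with $\theta^p-\theta\in L$ and $\bar\nu(\theta)=\theta+1$. Then $b$ and $\theta$ generate a central simple subalgebra of $B$ of degree $p$. This contradicts the indecomposability of $B$.
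\end{proof}

Algebras of degree $p$ need a different argument, because cyclic ones have $p$-central elements. Write $[a,y)$ for the algebra generated by $\theta$ and $x$, with $\theta^p-\theta=a$, $x^p=y$ and $x\theta x^{-1}=\theta+1$. Its Brauer class is additive in $a$ and multiplicative in $y$, and we have $[a^p,y)=[a,y)$ and $[y,y)=0$. By a theorem of Albert, a division algebra of degree $p$ with a $p$-central element is of this form; see \cite[Chapter 9]{GS}.

\begin{lemma}\label{lem.slots}
Let $[a,y)$ be a division algebra over $L$, let $u_1,u_2\in L^\times$, and let $N\geqslant1$ be prime to $p$. Then $[a,y)\simeq[u_1h_1^N,u_2h_2^N)$ for some $h_1,h_2\in L^\times$.
\end{lemma}

\begin{proof}
Choose a power $q>N$ of $p$ of the form $q=iN+1$, and put
\[t=\frac{a}{Nu_1y},\qquad h_1=(u_1y)^i(1+t^qy),\qquad h_2=(u_2/y)^i.\]
Here $h_1\neq0$ because $y$ is not a $p$th power. We have $u_2h_2^N=y(u_2/y)^q$ and
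\[u_1h_1^N=\sum_{j=0}^N\binom Nj(u_1t^j)^qy^{q-1+j}.\]
If $z=c^py^e\neq0$ with $p\nmid e$, then $e[z,y)=[z,z)=0$, so $[z,y)=0$. Using $[z^p,y)=[z,y)$, we deduce that $[c^qy^e,y)=0$ whenever $q\nmid e$. Thus only the term $j=1$ contributes, and
\[[u_1h_1^N,u_2h_2^N)=[u_1h_1^N,y)=N[(u_1ty)^q,y)=[a,y).\qedhere\]
\end{proof}

\begin{prop}\label{prop.pglp}
Let $G'$ be a smooth affine group scheme over $\Z$ which is weakly tame at $p$. Then \eqref{e.mixed} holds for $G=\PGL_p\times G'$.
\end{prop}

\begin{proof}
Let $(D,\tau)$ be a versal $G_{k_0}$-torsor, over a field $K_0$. Then $D$ is a division algebra of degree $p$, and $\tau$ is weakly tame by Lemma~\ref{lem.versal}. If $D$ has no $p$-central element, we conclude by Lemma~\ref{lem.pcentral} and Theorem~\ref{thm.groups}. So assume that $D=[a,y)$.

Lift $\tau$ to a torsor $\alpha$ over the valuation ring of $K_1$, and put $K=K_1(s_1,s_2)$. Let $\nu\colon K^\times\to\Z^2$ be the lexicographic valuation in $s_1,s_2$, and let $v$ be its composite with the valuation of $K_1$. Then $v$ has residue field $K_0$ and value group $v(k^\times)\oplus\Z v(s_1)\oplus\Z v(s_2)$. The pair consisting of the symbol algebra $(s_1,s_2)_p$ and $\alpha_K$ is a $G$-torsor over $K$. It descends to a field $F\supset k$ with $\trdeg_kF\leqslant\ed_k(G)$.

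By the Merkurjev--Suslin theorem \cite[Chapter 8]{GS}, the class of $(s_1,s_2)_p$ is a sum of symbols $(f,g)_p$ with $f,g\in F^\times$. The iterated residue $\operatorname{Br}(K)[p]\to\Z/p$, suitably normalized, sends $(f,g)_p$ to $\det(\nu(f),\nu(g))$, and so sends $(s_1,s_2)_p$ to $1$. Hence the index $N$ of $\nu(F^\times)$ in $\Z^2$ is finite and prime to $p$. Choose $t_1,t_2\in F$ with $\nu(t_i)=N\nu(s_i)$. After multiplying $t_i$ by an element of $k^\times$, we may assume that $t_i/s_i^N$ is a unit for $v$. Let $u_i\in K_0^\times$ be its residue.

Choose $h_1,h_2\in K_0^\times$ as in Lemma~\ref{lem.slots}, lift them to units $\tilde h_i\in K_1$, and put
\[s_i'=s_i/\tilde h_i,\qquad k'=k(s_1',s_2'),\qquad F'=F(s_1',s_2').\]
The values $v(s_i')$ are independent modulo $v(k^\times)$, so $k'$ has residue field $k_0$. By \eqref{e.abh},
\[\trdeg_{k_0}F_0'\leqslant\trdeg_{k'}F'\leqslant\ed_k(G).\]
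The field $F_0'$ contains the residue $u_ih_i^N$ of $t_i/(s_i')^N$, so $D$ descends to $F_0'$. Since $F'$ and $K$ have the same value group, Proposition~\ref{prop.descent} shows that $\tau$ descends to the algebraic closure of $F_0'$ in $K_0$. Thus $\ed_{k_0}(G)=\ed_{k_0}(D,\tau)\leqslant\ed_k(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.simple} (a) and (b) in type A]
Let $G=G_{n,m}=\SL_n/\mu_m$, where $m\mid n$, and assume that $p$ is odd or $m=n$. The set $H^1(L,\GL_n/\mu_m)$ classifies central simple $L$-algebras $B$ of degree $n$ and exponent dividing $m$. The exact sequence
\[1\to G_{n,m}\to\GL_n/\mu_m\xrightarrow{\det}\G_m\to1\]
shows that $H^1(L,G_{n,m})$ surjects onto this set, and that the fiber over $B$ is a principal homogeneous set under $C(B)=L^\times/\Nrd(B^\times)(L^\times)^{n/m}$.

Suppose that $n=n_1n_2$ with $n_1,n_2$ coprime, and write accordingly $m=m_1m_2$ and $B=B_1\otimes B_2$. The tensor product map $G_{n_1,m_1}\times G_{n_2,m_2}\to G_{n,m}$ induces the surjection
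\[C(B_1)\times C(B_2)\to C(B),\qquad(c_1,c_2)\mapsto c_1^{n_2}c_2^{n_1}.\]
The group of reduced norms is generated by norms from finite splitting fields, so $\Nrd(B^\times)\subset\Nrd(B_i^\times)$. This gives a map $C(B)\to C(B_1)\times C(B_2)$. Since $n_i$ kills $C(B_i)$, the composite is the bijection $(c_1,c_2)\mapsto(c_1^{n_2},c_2^{n_1})$. We conclude that the tensor product map is bijective on $H^1$ over every field.

We may therefore replace $G$ by the product, over all primes $\ell$, of the groups $G_\ell=G_{\ell^a,\ell^b}$, where $\ell^a$ and $\ell^b$ are the $\ell$-parts of $n$ and $m$. The factors with $b=0$ have only trivial torsors and may be omitted. The kernel of $G_\ell\to\PGL_{\ell^a}$ is diagonalizable, so it meets unipotent subgroups trivially. By Lemma~\ref{lem.pcentral}, a $G_\ell$-torsor is weakly tame if its algebra has no $p$-central element.

If $\ell\neq p$, any division algebra of degree $\ell^a$ and exponent $\ell$, such as a product of generic symbols, has this property. If $\ell=p$ and $a\geqslant2$, we use Lemma~\ref{lem.algebra}. So all factors are weakly tame at $p$, except possibly for one factor $\PGL_p$. Now apply Lemma~\ref{lem.versal}, together with Theorem~\ref{thm.groups} or Proposition~\ref{prop.pglp}.
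\end{proof}

\section{Proof of Theorem \ref{thm.simple} (a) and (b) in the other types}

In this section $G$ is a simple group over $k_0$, with maximal torus $T$, root system $\Phi$ and Lie algebra $\fg\supset\ft=\Lie(T)$. We fix a versal $G$-torsor $\tau$ over a field $K_0$, and write ${}^\tau\!Z$ for the twist of a $G$-variety $Z$.

\subsection*{Fixed points}
We use the fixed point method of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}, in a form which allows non-reduced subgroups.

\begin{lemma}\label{lem.fixed}
Let $\ell$ be a prime, and let $S=D\times\Gamma\subset G$ be a finite subgroup of $\ell$-power order, where $D$ is diagonalizable and $\Gamma$ is trivial or $\Z/p$. Let $V$ be a $G$-module and $Z\subset\PP(V)$ be a closed $G$-stable subvariety. If ${}^\tau\!Z$ has a point over an extension of $K_0$ of degree prime to $\ell$, then $S$ fixes a point of $Z(k_0)$.
\end{lemma}

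\begin{proof}
Write $D=\mu_{n_1}\times\dots\times\mu_{n_r}$ and put $L=k_0((t_0))\cdots((t_r))$, with its henselian valuation of rank $r+1$. Let $\theta^p-\theta=t_0^{-1}$ if $\Gamma\neq1$, and $\theta=1$ otherwise. Then $M=L(\theta,t_1^{1/n_1},\dots,t_r^{1/n_r})$ is totally ramified of degree $|S|$ over $L$, and $\Spec M$ is an $S$-torsor. Let $\sigma$ be the induced $G$-torsor. Spreading out the given point to a finite flat cover and using versality, we find a point of ${}^\sigma\!Z$ over an extension $L'/L$ of degree prime to $\ell$. As the degrees are coprime, $M'=M\otimes_LL'$ is a field, totally ramified over $L'$. Its residue field is $k_0$.

Our point is the line spanned by a vector $z\in(V\otimes M')^S$. Decomposing $V$ into weight spaces for $D$, we write $z=\sum_\chi z_\chi t^\chi$, where $z_\chi\in V_\chi\otimes L'(\theta)$ and $t^\chi$ is a monomial in the $t_i^{1/n_i}$. The values of these monomials are distinct modulo the value group of $L'(\theta)$. Hence the specialization $\bar z\in Z(k_0)$ of $[z]$ lies in a single $\PP(V_\chi)$, and so is fixed by $D$. It is fixed by $\Gamma$ because $\Gamma$ preserves the valuation and acts trivially on the residue field.
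\end{proof}

Let $M\supset T$ be a Levi subgroup, $M'$ its derived group, and $T'\subset T$ the corresponding maximal torus of $M'$. Let $w$ be an element of prime order $\ell$ in the Weyl group of $M$. We call $(M,w)$ \emph{admissible} if $w$ fixes no non-zero vector of $X^*(T')$ and no root of $M$ lies in $(1-w)X^*(T')$.

In this case $D=(T')^w$ is a finite diagonalizable group, with character group $X^*(T')/(1-w)X^*(T')$. It is killed by $\ell$, since $1+w+\dots+w^{\ell-1}=0$. Choose a lift $\dot w\in M'(k_0)$ of $w$. It centralizes $D$, and $\dot w^\ell\in D(k_0)$. Let $S_w$ be the group generated by $D$ and $\dot w$. If $\ell\neq p$, it is a diagonalizable $\ell$-group. If $\ell=p$, then $D(k_0)=1$ and $S_w=D\times\Z/p$. So Lemma~\ref{lem.fixed} applies to $S_w$ in both cases.

\begin{lemma}\label{lem.parabolic}
If $(M,w)$ is admissible and $P\subset G$ is a parabolic subgroup containing $S_w$, then $2\dim G/P\leqslant\dim G-\dim M$.
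\end{lemma}

\begin{proof}
Let $T''$ be the maximal central torus of $M$. It acts on the projective scheme $(G/P)^{S_w}$, so after conjugating $P$ we may assume that $P$ contains both $S_w$ and $T''$. No root of $G$ is trivial on $DT''$. Every connected component of $(G/P)^{DT''}$ contains a $T$-fixed point. Such a point is isolated, because the weights of the tangent space of $G/P$ there are roots. Hence $T\subset P$. Since $\dot w\in P$, the element $w$ fixes the maximal central torus of the Levi subgroup $L\supset T$ of $P$. This torus therefore lies in $T''$, and $L\supset M$. Finally, $2\dim G/P=\dim G-\dim L$.
\end{proof}

We will use two kinds of elements. The first is $w=-1$. When it lies in the Weyl group of a simple group $M'$, the pair $(M,-1)$ is admissible unless $M'\simeq\operatorname{Sp}_{2r}$, the only case in which a root is divisible by $2$ in $X^*(T')$. The second, in types $F_4$, $E_6$ and $E_8$, is the Coxeter element of a subsystem $2A_2$, $3A_2$ and $4A_2$, respectively. It satisfies $1+w+w^2=0$, so $1-w$ multiplies squared lengths by $3$. Long roots have squared length $2$ and non-zero weights have squared length at least $1$, so $(M,w)$ is admissible.

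\begin{lemma}\label{lem.small}
Let $S\subset G$ be a finite diagonalizable $\ell$-group, where $\ell\neq p$. If $\tau$ is not weakly tame, then $S$ lies in a parabolic subgroup $P\neq G$, and one of the following holds.
\begin{enumerate}
\item[(N)] The Lie algebra of $\Aut(\tau)$ contains a nilpotent element $e\neq0$ whose conjugacy class has dimension at most $2\dim G/P$.
\item[(U)] Over an extension of $K_0$ of degree prime to $p$, the group $\Aut(\tau)$ has a unipotent element $u\neq1$ whose conjugacy class has dimension at most $2\dim G/P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G'=\Aut(\tau)$ and let $1\neq H\subset G'$ be unipotent. If $\Lie(H)\neq0$, choose $0\neq e\in\Lie(H)$. It is nilpotent, so the closure of its orbit contains $0$.

Otherwise $H$ is \'etale, and $H(\overline{K_0})$ is a finite $p$-group. A Sylow $p$-subgroup of the Galois group fixes one of its elements $u\neq1$. Moreover, $H(\overline{K_0})$ lies in a Borel subgroup \cite[30.4]{Hum}. So, in the affine $G'$-variety of morphisms $H\to G'$, the closure of the orbit of the inclusion contains the constant map $1$.

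By Kempf's theorem \cite[Corollary 4.3]{Kem}, in either case the degeneration is achieved by a cocharacter of $G'$ defined over the perfect closure of $K_0$. Let $P'$ be the associated parabolic subgroup. Then $e\in\Lie R_u(P')$, respectively $u\in R_u(P')$. Thus $P'\neq G'$, and the class of $e$ or $u$ has dimension at most $\dim G'/P'+\dim R_u(P')=2\dim G'/P'$. If $P\subset G$ is of the same type as $P'$, then ${}^\tau(G/P)$ has a point of $p$-power degree. By Lemma~\ref{lem.fixed}, a conjugate of $P$ contains $S$.
\end{proof}

By Lemmas~\ref{lem.parabolic} and~\ref{lem.small}, $G$ is weakly tame at $p$ whenever there is an admissible pair $(G,w)$ with $w$ of order different from $p$. This covers types $G_2$, $F_4$, $E_7$, $E_8$ for $p\neq2$, and types $F_4$, $E_6$, $E_8$ for $p\neq3$.

\subsection*{The groups $E_7$ in characteristic $2$ and $E_6$ in characteristic $3$}
Here we combine a subgroup of order prime to $p$ with a subgroup of $p$-power order.

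\begin{prop}\label{prop.e67}
Groups of type $E_7$ are weakly tame at $2$, and groups of type $E_6$ are weakly tame at $3$.
\end{prop}

\begin{proof}
Suppose that $\tau$ is not weakly tame. In $E_7$ there is an admissible pair with $M$ of type $E_6$ and $\ell=3$. In $E_6$ there is one with $M$ of type $D_4$ and $\ell=2$. By Lemmas~\ref{lem.parabolic} and~\ref{lem.small}, (N) or (U) holds with a conjugacy class of dimension at most
\[\delta=\dim G-\dim M=\begin{cases}54&\text{in type }E_7,\\48&\text{in type }E_6.\end{cases}\]
From now on let $(G,w)$ be the admissible pair with $w$ of order $p$, and let $S=S_w=D\times\langle\dot w\rangle$.

\begin{claim}\label{claim.roots}
Let $\Lambda$ be the root lattice or the weight lattice. Suppose that two roots $\beta,\gamma$ lie in different $w$-orbits and are congruent modulo $(1-w)\Lambda$. Then $\Lambda$ is the weight lattice of $E_6$, and the two orbits are orthogonal.
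\end{claim}

The minimal squared length of a non-zero vector is $2$ in the root lattice, $3/2$ in the weight lattice of $E_7$, and $4/3$ in the weight lattice of $E_6$. The operator $1-w$ multiplies squared lengths by $4$ in type $E_7$ and by $3$ in type $E_6$. Hence $|\beta-w^i\gamma|^2\geqslant4$, that is, $(\beta,w^i\gamma)\leqslant0$, for all $i$. The inequality is strict unless $\Lambda$ is the weight lattice of $E_6$. Since $\sum_iw^i\gamma=0$, the claim follows.

\begin{claim}\label{claim.nil}
The conjugacy class of a nilpotent $S$-eigenvector $0\neq e\in\fg$ has dimension greater than $\delta+1$.
\end{claim}

As $\fg^D=\ft$ has no non-zero nilpotent elements, $e$ is a sum of root vectors whose roots are congruent modulo $(1-w)X^*(T)$. These roots form a union of $w$-orbits, say $s$ of them. The orbits are orthogonal by Claim~\ref{claim.roots}, and each spans a subsystem of type $A_{p-1}$. So we have commuting homomorphisms $\phi_1,\dots,\phi_s\colon\SL_p\to G$, and $e=\sum d\phi_i(c_i)$, where $c_i$ is an invertible monomial matrix whose permutation is a $p$-cycle. Write $c_i=\lambda_iI+n_i$, with $\lambda_i\neq0$ and $n_i$ regular nilpotent. The semisimple part $\sum\lambda_i\,d\phi_i(I)$ of $e$ must vanish.

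Each $d\phi_i(I)$ is non-zero, because the subsystem $A_{p-1}$ lies in one of type $A_p$. Thus $s\geqslant2$, and $G$ is simply connected of type $E_6$ by Claim~\ref{claim.roots}. Any two of the $\phi_i$ embed $\SL_3\times\SL_3$ as the derived group of a Levi subgroup, so any two of the $d\phi_i(I)$ are linearly independent. Hence $s=3$ and $e=\sum d\phi_i(n_i)$.

We have $\fg=\mathfrak h\oplus W\oplus W^*$, where $\mathfrak h$ is the Lie algebra of the subgroup of type $3A_2$ and $W$ is a tensor product of three $3$-dimensional modules. The $\SL_3^3$-orbit of $e$ in $\mathfrak h$ has dimension $18$. On each of $W$ and $W^*$, the element $e$ acts as multiplication by $x+y+z$ on $k_0[x,y,z]/(x^3,y^3,z^3)$, which has rank $18$. So the tangent space to the class of $e$ has dimension at least $54$. This proves the claim.

\begin{claim}\label{claim.uni}
The conjugacy class of a unipotent element $1\neq u\in G(k_0)$ centralizing $S$ has dimension greater than $\delta$.
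\end{claim}

The centralizer of $D$ has identity component $T$. So $u$ normalizes $T$, and its image $w'\neq1$ in the Weyl group commutes with $w$ and acts trivially on $X^*(T)/(1-w)X^*(T)$. In other words, $\psi=(w'-1)(1-w)^{-1}$ preserves $X^*(T)$. Its transpose is $w(w')^{-1}\psi$, so $\psi$ also preserves the dual lattice. One of these two lattices is the root lattice. By Claim~\ref{claim.roots}, every root lies in one of the mutually orthogonal subspaces $\ker(w'-w^i)$. As $\Phi$ is irreducible, $w'$ is a power of $w$.

It follows that the class of $u$ contains $Tu$, and that $u$ permutes the root spaces in cycles of length $p$. The tangent space to the class, translated to the identity, contains $\ft$ and the image of $1-\operatorname{Ad}(u)$. Its dimension is therefore at least $\dim T+(1-1/p)|\Phi|$. This is $70$ in type $E_7$ and $54$ in type $E_6$, which proves the claim.

\smallskip
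We can now finish the proof. In case (N), let $Z\subset\PP(\fg)$ be the closed subvariety of lines spanned by nilpotent elements whose class has dimension at most $\delta$. By Lemma~\ref{lem.fixed}, $S$ fixes a point of $Z$. This contradicts Claim~\ref{claim.nil}.

In case (U), let $\overline G$ be the normalization in $k_0(G)$ of the wonderful compactification of the adjoint group \cite[Section 6.1]{BK}. Let $\widetilde G$ be the blow-up of $\overline G$ at $1\in G$. It is a normal projective variety on which $G$ acts by conjugation, so it embeds equivariantly in some $\PP(V)$. Let $Z\subset\widetilde G$ be the closure of the set of unipotent elements $u\neq1$ whose class has dimension at most $\delta$. All $G$-orbits in $Z$ have dimension at most $\delta$. By Lemma~\ref{lem.fixed}, $S$ fixes a point $z\in Z$.

By Claim~\ref{claim.uni}, $z\notin G\setminus\{1\}$. Each $G\times G$-orbit in the boundary of the wonderful compactification maps equivariantly to some $G/P\times G/P^-$ with $P\neq G$. Since $S$ lies in no proper parabolic subgroup by Lemma~\ref{lem.parabolic}, $z\notin\overline G\setminus G$. So $z=[e]$ lies in the exceptional divisor $\PP(\fg)$. In a faithful representation of $G$, the line $[e]$ is a limit of lines $[u-1]$ with $u$ unipotent. Hence $e$ is nilpotent, and its class has dimension at most $\delta+1$. This contradicts Claim~\ref{claim.nil}.
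\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm.simple} (a) and (b)]
We have shown that the exceptional groups are weakly tame at every prime, except possibly $G_2$ at $2$, so Theorem~\ref{thm.groups} applies to them. In the remaining case, octonion algebras are obtained from three parameters by the Cayley--Dickson construction, so $\ed_{k_0}(G_2)\leqslant3=\ed_k(G_2)$; see \cite{Mer}.

Let $p$ be odd and $G$ be of type $B$, $C$ or $D$. The group $\operatorname{Sp}_{2r}$ has essential dimension $0$. For the other groups, $(G,-1)$ is admissible, and so $G$ is weakly tame at $p$, unless $G$ is of type $D_r$ with $r$ odd. In that type, the diagonal subgroup $\mu_2^{2r-1}$ of the special orthogonal group of $x_1^2+\dots+x_{2r}^2$ preserves no non-zero totally isotropic subspace. Hence $\operatorname{SO}_{2r}$ and its adjoint group are weakly tame at $p$ by Lemma~\ref{lem.small}. Finally, $\ed(\Spin_{2r})$ is known to be the same over all algebraically closed fields of characteristic different from $2$; see \cite[Table 23B]{Gar} for $2r\leqslant14$ and \cite{GG} for $2r>14$.
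\end{proof}

\section{Counterexamples}\label{s.counter}

We first prove Theorem~\ref{thm.simple}(c). The idea of restricting an orthogonal representation to the subgroup $S_{-1}$ is due to Chernousov and Serre \cite{CS}, and was used in characteristic $2$ by Babic and Chernousov \cite{BC}. The point here is that the spin representations in question, which are symplectic in characteristic $0$, are orthogonal in characteristic $2$.

\begin{proof}[Proof of Theorem~\ref{thm.simple}(c)]
Put $r=\lfloor n/2\rfloor$. Rost proved that $\ed_\C(\Spin_n)=5,6,6$ for $n=11,12,13$; see \cite{Rost} and \cite[Table 23B]{Gar}. We must show that $G=\Spin_n$ has essential dimension greater than $r$ over $k_0=\Fbar_2$.

The group $G$ is of type $B_5$, $D_6$ or $B_6$, so its Weyl group contains $w=-1$. Its character lattice is $\Lambda=\Z^r+\Z(\frac12,\dots,\frac12)$. Let $V$ be the spin module, or the sum of the two half-spin modules if $n=12$. Its weights are the $2^r$ vectors $\omega=(\pm\frac12,\dots,\pm\frac12)$, each with multiplicity $1$. The lattice $2\Lambda$ consists of the integer vectors whose coordinates all have the same parity. Hence the $2^{r-1}$ pairs $\{\pm\omega\}$ define distinct non-zero classes in $\Lambda/2\Lambda$.

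The summands of $V$ are minuscule, hence irreducible, and they are self-dual. In characteristic $2$ they therefore carry non-degenerate invariant symmetric bilinear forms. Let $b$ be the sum of these forms, and define
\[Q\Big(\sum_\omega x_\omega\Big)=\sum_{\{\pm\omega\}}b(x_\omega,x_{-\omega}),\qquad x_\omega\in V_\omega.\]
The polar form of $Q$ is $b$. Let $g$ lie in the root subgroup of a root $\beta$. Then $Q\circ g-Q$ is additive, since its polar form is zero. It vanishes on each $V_\omega$, because $gV_\omega\subset V_\omega\oplus V_{\omega+\beta}$ and $\beta\neq-2\omega$. So $Q$ is $G$-invariant.

Consider $S_w=T[2]\times\langle\dot w\rangle\simeq\mu_2^r\times\Z/2$. Let $t_1,\dots,t_r$ be variables indexed by a basis of $\Lambda$, and write $t^\lambda$ for the monomial with exponent $\lambda\in\Lambda$. Put
\[L=k_0(a,t_1,\dots,t_r),\qquad L'=L(\theta),\quad\theta^2+\theta=a,\qquad M=L'(\sqrt{t_1},\dots,\sqrt{t_r}).\]
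Then $\Spec M$ is an $S_w$-torsor over $L$. Let $\sigma$ be the induced $G$-torsor. For each pair $\{\pm\omega\}$ choose $v_\omega\in V_\omega$ with $b(v_\omega,\dot wv_\omega)=1$. The twist $(V\otimes M)^{S_w}$ of $V$ consists of the vectors $\sum t^{\omega/2}(c_\omega v_\omega+\overline{c_\omega}\,\dot wv_\omega)$, where $c_\omega\in L'$ and the bar denotes conjugation over $L$. Thus
\[{}^\sigma Q=\sum_{\{\pm\omega\}}t^\omega N_{L'/L}(c_\omega).\]
For the lexicographic valuation $L^\times\to\Lambda$ in the $t_i$, squares and norms from $L'$ have values in $2\Lambda$. So the non-zero terms of $x^2+\sum t^\omega N_{L'/L}(c_\omega)$ have distinct values. We conclude that the quadratic form $x^2+{}^\sigma Q$, in $2^r+1$ variables, has no non-trivial zero over $L$.

If $\sigma$ descended to a field $F$ with $\trdeg_{k_0}F\leqslant r$, then so would this form. By the Tsen--Lang theorem, every quadratic form in more than $2^r$ variables over $F$ has a non-trivial zero. Hence $\ed_{k_0}(\sigma)\geqslant r+1$.
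\end{proof}

In particular, weak tameness cannot be omitted from Theorem~\ref{thm.groups}, even for simple groups. The remaining examples concern Theorem~\ref{thm.main}.

\begin{example}\label{ex.finite}
In part (a), it is not enough that the group be weakly tame. Let $k_0=\Fbar_p$, $K_0=k_0(a,u)$, $A=k_0[[t]]$ and $R=K_0[[t]]$. Let $\ell\neq p$ be a prime, and let $\tau$ be the $\Z/p\times\mu_\ell$-torsor with Artin--Schreier class $a$ and Kummer class $u^p$. Its total space is rational, and $\PGL_2(k_0)$ has no element of order $p\ell$. So $\ed_{k_0}(\tau)=2$ by L\"uroth's theorem. Put $x=u^p-t^{p-1}u+t^pa$. Then $x/t^p=a+(u/t)^p-u/t$, and $x/u^p$ is an $\ell$th power in $R$. Thus $\tau_K$ descends to $k(x)$, and \eqref{e.spec} fails.

Inducing $\tau$ to the symmetric group on $p\ell$ letters, which is weakly tame at $p$, changes neither essential dimension \cite[Lemma 6.3]{RS}. So \cite[Theorem 1.2(iii)]{RS} does not extend to all disconnected torsors, and \cite[Question 1.3]{RS}, read literally, has a negative answer.
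\end{example}

\begin{example}\label{ex.ramified}
The assumption on uniformizers cannot be omitted. Embed $A=\C[[t]]$ in $R=\C(u)[[s]]$ by $t\mapsto us^2$, and let $\alpha\in H^1(R,\mu_2)$ be the class of $u$. Then $\alpha_K$ is the class of $t$, so $\ed_k(\alpha_K)=0$, while $\ed_\C(\alpha_{K_0})=1$.
\end{example}

\begin{example}
The term $\dim H$ in part (b) cannot be omitted. Let $A=\C[[t]]$, $R=\C(u)[[t]]$ and $G=\Spec A[x^{\pm1},(x^2-1)/t]$. This is a smooth model of $\G_m$ which contains $\mu_2$ and has special fiber $\mu_2\times\G_a$. Let $\alpha$ be induced from the class of $u$ in $H^1(R,\mu_2)$. Then $\ed_k(\alpha_K)=0$. Torsors under unipotent groups are trivial in characteristic $0$, so every twist $\alpha'$ as in (b) is isomorphic to $\alpha_{K_0}$ and has essential dimension $1$.
\end{example}

\begin{thebibliography}{SGA3}

\bibitem[AS]{AS} S.~A. Amitsur and D.~Saltman, \emph{Generic abelian crossed products and $p$-algebras}, J. Algebra \textbf{51} (1978), 76--87.

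\bibitem[An]{Ana} S.~Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension $1$}, M\'em. Soc. Math. France \textbf{33} (1973), 5--79.

\bibitem[BC]{BC} A.~Babic and V.~Chernousov, \emph{Lower bounds for essential dimensions in characteristic $2$ via orthogonal representations}, Pacific J. Math. \textbf{279} (2015), 37--63.

\bibitem[Ba]{Baek} S.~Baek, \emph{Essential dimension of simple algebras in characteristic $p$}, arXiv:2612.02046.

\bibitem[BIS]{BIS} D.~Bejleri, G.~Inchiostro and M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[Bo]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[BV]{BV} G.~Bresciani and A.~Vistoli, \emph{The genericity theorem for the essential dimension of tame stacks}, arXiv:2111.01117.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

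\bibitem[BRV]{BRV} P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension in mixed characteristic}, Doc. Math. \textbf{23} (2018), 1587--1600.

\bibitem[CS]{CS} V.~Chernousov and J-P.~Serre, \emph{Lower bounds for essential dimensions via orthogonal representations}, J. Algebra \textbf{305} (2006), 1055--1070.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[Ga]{Gar} S.~Garibaldi, \emph{Cohomological invariants: exceptional groups and spin groups}, Mem. Amer. Math. Soc. \textbf{200} (2009), no.~937.

\bibitem[GG]{GG} S.~Garibaldi and R.~M. Guralnick, \emph{Spinors and essential dimension}, Compos. Math. \textbf{153} (2017), 535--556.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem[Hu]{Hum} J.~E. Humphreys, \emph{Linear algebraic groups}, Springer, 1975.

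\bibitem[Ka]{Kar} N.~A. Karpenko, \emph{Codimension $2$ cycles on Severi--Brauer varieties}, $K$-Theory \textbf{13} (1998), 305--330.

\bibitem[Ke]{Kem} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[Mc]{McK} K.~McKinnie, \emph{Indecomposable $p$-algebras and Galois subfields in generic abelian crossed products}, J. Algebra \textbf{320} (2008), 1887--1907.

\bibitem[Me]{Mer} A.~S. Merkurjev, \emph{Essential dimension: a survey}, Transform. Groups \textbf{18} (2013), 415--481.

\bibitem[RS]{RS} Z.~Reichstein and F.~Scavia, \emph{The behavior of essential dimension under specialization}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~21.

\bibitem[RY]{RY} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

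\bibitem[Ro]{Rost} M.~Rost, \emph{On the Galois cohomology of $\Spin(14)$}, preprint, 1999.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes, Tome I}, revised ed., Soc. Math. France, 2011.

\bibitem[To]{Tot} B.~Totaro, \emph{Essential dimension of the spin groups in characteristic $2$}, Comment. Math. Helv. \textbf{94} (2019), 1--20.

\end{thebibliography}

\end{document}
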